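\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Simple Greedy Approximation Algorithm for the Monitoring Edge-Geodetic Set Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Greedy Approximation Algorithm for \megset}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{xspace}

\newcommand{\classNP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\megset}{\textnormal{\textsc{MEG-Set}}\xspace}
\newcommand{\minrep}{\textnormal{\textsc{Min-Rep}}\xspace}
\newcommand{\mrs}{\textnormal{\textsc{Minimum Rainbow Subgraph}}\xspace}
\newcommand{\scp}{\textnormal{\textsc{Set Cover with Pairs}}\xspace}
\newcommand{\E}{\mathbb{E}}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
In the \emph{Monitoring Edge-Geodetic Set} problem (\megset), one must select as few vertices of an $n$-vertex graph as possible so that deleting any edge increases the distance between two selected vertices. Bil\`o, Colli, and Leucci recently gave a deterministic polynomial-time $O(n^{1/3}\log^{2/3}n)$-approximation algorithm for it, based on a derandomized rounding of a linear program.

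We give a short and self-contained proof of their theorem. The algorithm repeatedly adds the two vertices that most decrease an explicit potential, and its analysis rests on one averaging argument. It needs neither linear programming nor any structural property of shortest paths. The same proof therefore gives a deterministic $O(n^{1/3}\log^{2/3}n)$-approximation for \minrep and for \mrs.
\end{abstract}

\section{Introduction}

Two vertices of a graph $G=(V,E)$ \emph{monitor} an edge $e$ if no shortest path between them avoids $e$. We consider the \megset problem, whose goal is to find a smallest set of vertices containing a monitoring pair for each edge. The problem originates in \cite{Foucaud} as a model of fault detection. The selected vertices host probes that measure their distances from each other, and the failure of any single link has to show up in one of these measurements.

The best known approximation ratio for graphs with $n$ vertices is $O(n^{1/3}\log^{2/3}n)$, due to Bil\`o, Colli, and Leucci \cite{BCL26}. Their algorithm solves a linear program, transforms the fractional solution so that its support for each edge is a forest, and extracts disjoint stars from these forests. The stars are used to analyse a randomized rounding, which is then derandomized by conditional expectations. Finally, the result is compared with the output of a second algorithm, based on \textsc{Set Cover}.

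\subparagraph*{Our results.}
We obtain the same ratio, deterministically and in polynomial time, with a single greedy rule (\Cref{thm:main}). The proof consists of one lemma and a short calculation, and it invokes no earlier result.

The idea is to give the greedy algorithm partial credit for edges that it has not yet monitored. For each such edge $e$, we count the vertices that form a monitoring pair for $e$ with a vertex that is already selected. If there are many, then a random vertex of $G$ is likely to be one of them. In any case, some vertex of an optimal solution either is one of them or increases their number. A weight that decays exponentially with this number, up to a threshold, records both kinds of progress.

The argument applies to covering by pairs in general. In particular, it gives a deterministic $O(n^{1/3}\log^{2/3}n)$-approximation for \minrep (\Cref{cor:minrep}). This matches the randomized algorithm of \cite{CHK11}, whose derandomization without loss in the ratio is mentioned as an open problem in \cite{BCL26}.

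\subparagraph*{Related work.}
Haslegrave \cite{Haslegrave} proved that \megset is \classNP-hard, and logarithmic inapproximability is shown in \cite{BCFL25}. Besides its approximation algorithm, \cite{BCL26} establishes \classNP-hardness on planar graphs and rules out the ratio $2^{\log^{1-\varepsilon}n}$ for every constant $\varepsilon\in(0,1)$, unless \classNP has deterministic quasi-polynomial-time algorithms. We do not revisit these lower bounds.

As for upper bounds, the greedy \textsc{Set Cover} algorithm, applied to pairs of vertices, finds a solution of size $O(k^2\log n)$ when the optimum is $k$ \cite{Colli,BCFL24,FMSST}. This yields the ratio $O(\sqrt{n\log n})$. Better ratios are known for graph classes with small balanced separators \cite{BCFL25}.

\megset is a special case of the \scp problem of Hassin and Segev \cite{HS05}, and so are \minrep and \mrs. For \minrep, Charikar, Hajiaghayi, and Karloff \cite{CHK11} achieved the ratio $O(n^{1/3}\log^{2/3}n)$ by randomized rounding of a linear program. Tirodkar and Vishwanathan \cite{TV17} gave a combinatorial $O(n^{1/3}\log n)$-approximation for both \minrep and \mrs, by way of a coloured version of \textsc{Densest $k$-Subgraph}. These two papers and \cite{BCL26} are the closest to the present one.

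Several ingredients of our proof are borrowed. The separate treatment of small and large optima appears in \cite{CHK11,BCL26}, although here it is confined to the analysis. Case~1 of \Cref{lem:progress} is the \textsc{Set Cover} argument of \cite{Colli,BCFL24,FMSST}. Exponential potentials, and the comparison of a greedy step with a random step drawn from an unknown optimum, are standard tools; see Young's oblivious rounding \cite{Young95}. An alternative between covering and a second kind of progress also drives the online \textsc{Set Cover} algorithm of Gupta, Kehne, and Levin \cite{GKL21}. To the best of our knowledge, the potential defined below and its use for covering by pairs are new.

\subparagraph*{Paper organization.}
\Cref{sec:preliminaries} fixes the notation. \Cref{sec:approximation} contains the algorithm and its complete analysis. \Cref{sec:pairs} records the consequences for other problems.

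\section{Preliminaries}
\label{sec:preliminaries}

Logarithms are in base $2$. The input $G=(V,E)$ is a simple, undirected, and unweighted graph with $n$ vertices and $m$ edges. Since components can be solved separately, we take $G$ to be connected, with $n\ge2$.

\subparagraph*{Monitoring edge-geodetic sets.}
A pair $\{u,v\}$ of distinct vertices monitors $e\in E$ exactly when $u$ and $v$ are farther apart in $G-e$ than in $G$. Breadth-first searches in $G$ and in the graphs $G-e$ thus list the monitoring pairs of all edges in polynomial time.

We say that $M\subseteq V$ \emph{monitors} $e$ if it contains a pair that monitors $e$, and that $M$ is a \emph{monitoring edge-geodetic set} if it monitors every edge. The set $V$ has this property, because each edge is monitored by its endvertices. We fix a monitoring edge-geodetic set $M^*$ of minimum size and let $k=|M^*|\ge2$.

\section{A Greedy \texorpdfstring{$O(n^{1/3}\log^{2/3}n)$}{O(n\textasciicircum(1/3) log\textasciicircum(2/3) n)}-Approximation Algorithm for \megset}
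\label{sec:approximation}

In this section we define a potential that vanishes precisely on feasible solutions. We then show that two vertices always suffice to reduce it by a fixed fraction.

\subparagraph*{Algorithm description.}
For $M\subseteq V$ and $e\in E$, let
\[
  N_e(M)=\{v\in V : \{u,v\}\text{ monitors $e$ for some }u\in M\}.
\]
Thus, adding any vertex of $N_e(M)$ to $M$ produces a set that monitors $e$.

We use the two integers $q=\lceil (n/\log n)^{1/3}\rceil$ and $r=\lceil n/q^2\rceil$. Notice that $q\ge2$, as $n>\log n$. The \emph{weight} of an edge $e$ and the \emph{potential} of $M$ are
\[
  w_e(M)=
  \begin{cases}
    0 & \text{if $M$ monitors $e$,}\\[2pt]
    \left(1-\frac1q\right)^{\min\{|N_e(M)|,\,r\}} & \text{otherwise,}
  \end{cases}
  \qquad\qquad
  \Phi(M)=\sum_{e\in E}w_e(M).
\]
Adding vertices to $M$ never increases a weight, and $\Phi(M)=0$ if and only if $M$ is a monitoring edge-geodetic set. The whole algorithm is as follows.

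\begin{quote}
Start from $M=\emptyset$. While $\Phi(M)>0$, find $x,y\in V$ (possibly equal) that minimize $\Phi(M\cup\{x,y\})$, and add them to $M$. Return $M$.
\end{quote}

\subparagraph*{Algorithm analysis.}
The next lemma bounds the progress made in one iteration. The random choices in its proof only serve to show that a good pair exists.

\begin{lemma}
\label{lem:progress}
For every $M\subseteq V$ there are $x,y\in V$ such that $\Phi(M\cup\{x,y\})\le\big(1-\frac{1}{qk}\big)\Phi(M)$.
\end{lemma}
\begin{proof}
Pick $x$ uniformly at random from $M^*$. Independently, pick $y$ uniformly at random from $M^*$ if $k\le q$, and from $V$ if $k>q$. Let $M'=M\cup\{x,y\}$. It suffices to prove that
\begin{equation}
\label{eq:loss}
  \E[\,w_e(M)-w_e(M')\,]\ge\frac{w_e(M)}{qk}\qquad\text{for every }e\in E.
\end{equation}
Indeed, summing over $e$ then gives $\E[\Phi(M')]\le\big(1-\frac1{qk}\big)\Phi(M)$, and some outcome is at most the expectation.

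If $M$ monitors $e$, both sides of \eqref{eq:loss} are $0$. Suppose that it does not, and let $\{a,b\}\subseteq M^*$ be a pair that monitors $e$. Since $w_e(M)-w_e(M')$ is never negative, we only need to exhibit one event that contributes enough to its expectation.
\begin{description}
\item[Case 1: $k\le q$.]
With probability $\frac1{k^2}\ge\frac1{qk}$ we have $x=a$ and $y=b$, and then $w_e(M')=0$.

\item[Case 2: $k>q$ and $|N_e(M)|\ge r$.]
With probability at least $\frac rn\ge\frac1{q^2}\ge\frac1{qk}$ we have $y\in N_e(M)$, and then $w_e(M')=0$.

\item[Case 3: $k>q$ and $|N_e(M)|<r$.]
If $b\in N_e(M)$, the choice $x=b$ gives $w_e(M')=0$. If $b\notin N_e(M)$, the choice $x=a$ puts $b$ in $N_e(M')$, so that $\min\{|N_e(M')|,r\}\ge|N_e(M)|+1$. Either way, with probability at least $\frac1k$ the weight of $e$ drops by at least $w_e(M)/q$.
\end{description}
In each case \eqref{eq:loss} holds.
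\end{proof}

It remains to count the iterations.

\begin{theorem}
\label{thm:main}
The above algorithm is deterministic, runs in polynomial time, and returns a monitoring edge-geodetic set of size at most $17\,n^{1/3}\log^{2/3}n\cdot|M^*|$.
\end{theorem}
\begin{proof}
By \Cref{lem:progress}, each iteration strictly decreases $\Phi$, and hence enlarges $M$. The algorithm therefore stops after $T\le n$ iterations, with a feasible solution. An iteration evaluates $\Phi$ on at most $n^2$ sets. All weights are integer multiples of $q^{-r}$ in $[0,1]$, so these evaluations can be done exactly in polynomial time.

Let $M$ be the set at the start of the last iteration. Some edge is not monitored by $M$, and its weight is at least $(1-1/q)^r$. Using $\Phi(\emptyset)=m$, \Cref{lem:progress}, and the inequalities $2^{-2z}\le1-z\le2^{-z}$ for $z\in[0,\frac12]$, we get
\[
  2^{-2r/q}\le\Big(1-\frac1q\Big)^{r}\le\Phi(M)\le m\Big(1-\frac1{qk}\Big)^{T-1}\le m\cdot2^{-(T-1)/(qk)}.
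\]
Taking logarithms yields $T-1\le k\,(q\log m+2r)$.

Let $\alpha=n^{1/3}\log^{2/3}n\ge1$. From $q\le2(n/\log n)^{1/3}$ and $m\le n^2$ we have $q\log m\le4\alpha$. From $n/q^2\le\alpha$ we have $r\le2\alpha$. Hence, the returned set contains at most $2T\le16\alpha k+2\le17\alpha k$ vertices.
\end{proof}

\section{Other Problems of Covering by Pairs}
\label{sec:pairs}

An instance of \scp with unit costs \cite{HS05} consists of a set $V$ of $n$ objects, a set $E$ of $m\ge1$ elements and, for each element, a nonempty list of pairs of distinct objects that \emph{cover} it. One seeks a smallest subset of $V$ that contains a covering pair for every element. \Cref{sec:approximation} uses the graph $G$ only through the lists of monitoring pairs and the bound $m\le n^2$. With ``covers'' in place of ``monitors'', it therefore proves \Cref{thm:main} for all such instances with $m\le n^2$.

Two well-studied problems have this form. In \mrs, we are given a simple graph with coloured edges, and we seek a smallest vertex set that induces an edge of every colour that occurs. The objects are the vertices, the elements are the colours, and each edge covers its own colour. \minrep is the special case in which the graph is bipartite, each side is partitioned into groups, and the colour of an edge is the pair of groups that it joins. In both problems there are at most $n^2$ colours, which gives the following.

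\begin{corollary}
\label{cor:minrep}
On graphs with $n$ vertices, \minrep and \mrs can be approximated within a factor of $O(n^{1/3}\log^{2/3}n)$ in deterministic polynomial time.
\end{corollary}

\end{document}
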